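\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\gr}{\operatorname{graph}}

\begin{document}

\title{\bfseries Function Spaces and Homogeneous LOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to linear isomorphism, the Banach spaces $C(X)$ for all homogeneous ordered continua $X$ (=CHLOTS, with endpoints attached). For symmetric $X$ and $Y$, the spaces $C(X)$ and $C(Y)$ are isomorphic only when $X$ and $Y$ are order isomorphic. In general they are isomorphic exactly when $X$ and $Y$ are homeomorphic, or both have dense meager subsets and they have the same zero-dimensional closed subspaces. The space $C(X)$ is isomorphic to some $C(L)$ with $L$ zero-dimensional if and only if $X$ has a dense meager subset. We also classify the Cantor spaces of CHLOTS, and their function spaces, answering a question of Akin and Hrbacek.
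\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The unit interval and the Cantor Set have little in common topologically. Yet by Milutin's theorem \cite{Mi} their Banach spaces of continuous functions are isomorphic. An isometry from $C(K)$ onto $C(L)$ forces the compact spaces $K$ and $L$ to be homeomorphic, and so does an isomorphism of distortion less than $2$, see \cite{Am}, \cite{Ca}. With no bound on the distortion, one expects most of the topology to be lost.

The interval is the smallest member of a large family. An \emph{ordered continuum} is a compact, connected, linearly ordered topological space (LOTS) with more than one point. We call it a \emph{CHLOTS}, a complete homogeneous LOTS, when it is order isomorphic to each of its intervals $[a,b]$ with $a<b$. These are the CHLOTS of Akin and Hrbacek \cite{AH} with the two endpoints attached. A CHLOTS $X$ is \emph{symmetric} when it is isomorphic to its reverse $X^*$. Splitting each point of $X$, other than the endpoints, into two adjacent points gives the \emph{Cantor space} $X'$. For the unit interval this is the double arrow.

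Arens \cite{Ar} and Babcock \cite{B} obtained CHLOTS from lexicographic powers such as $[0,1]^\omega$. Hart and van Mill \cite{HvM} built $2^{\mathfrak c}$ more, many of them not symmetric. Akin and Hrbacek showed that every CHLOTS comes from a tree, and they erected a tower indexed by $\omega_1\times\omega_1$ over each one. The recurring difficulty in this subject is to tell the examples apart. The main tool in \cite{AH} is \emph{size}: two LOTS have the same size when each admits an order preserving injection into the other. For the Cantor spaces in a tower, it was left open in \cite[Section 4.2]{AH} whether two of them can be homeomorphic.

We will see that these spaces can be told apart by their Banach spaces alone. For a symmetric CHLOTS $X$, the isomorphism type of $C(X)$ is a complete invariant of $X$. This is so although Milutin's theorem turns out to extend to many CHLOTS, including $[0,1]^\omega$. For an arbitrary CHLOTS we determine exactly what is lost in passing to $C(X)$.

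The closest earlier result is due to Plebanek \cite{P1}. If $C(K)$ and $C(L)$ are isomorphic, then each nonempty open subset of $K$ contains another whose closure is a continuous image of a closed subset of $L$. We take from that work the idea of following the atoms of the measures which represent an operator. For a classification we need embeddings in place of continuous images, and we need them throughout $K$. For separable compact LOTS, isomorphism types were studied by Marciszewski \cite{Ma} and were recently counted by Korpalski, Koszmider and Marciszewski \cite{KKM}. The interval is the only separable CHLOTS.

It was long unknown whether every $C(K)$ is isomorphic to some $C(L)$ with $L$ zero-dimensional. Counterexamples were constructed by Koszmider \cite{K}, by Avil\'es and Koszmider \cite{AK} and, under an additional axiom, by Plebanek \cite{P2}. Among CHLOTS we can say precisely which spaces are counterexamples.

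\vspace{.3cm}

Here is the plan of the paper. All results are in ZFC. For Banach spaces we write $E\simeq F$ for isomorphism, and $E\mid F$ when $E$ is isomorphic to a complemented subspace of $F$. For LOTS, $\cong$ denotes order isomorphism.

\vspace{.3cm}

Section 2 treats the order structure which operators turn out to preserve.

Let $F$ be a closed subset of a compact LOTS $K$ which contains both endpoints. Its \emph{complementary intervals} are the nonempty intervals $(c,d)$ with $c,d\in F$ which miss $F$. A \emph{filtration} of $K$ is a sequence of closed sets
\[
\{\min K,\max K\}=F_0\subset F_1\subset F_2\subset\cdots
\]
whose union meets every $[a,b]$ with $a<b$. Its \emph{pieces} are the sets $\overline{F_{n+1}\cap J}$, where $J$ is a complementary interval of $F_n$. We call an ordered continuum \emph{special} when it has a dense meager subset.

\vspace{.3cm}

In Section 3 we pass from operators to maps.

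\begin{theo}\label{thA}
Let $K$ and $L$ be compact LOTS with $K$ first countable. If $C(K)\mid C(L)$, then $K$ has a filtration each piece of which admits a monotone topological embedding into $L$.
\end{theo}

In Section 4 a tree construction leads back from maps to operators. A continuous surjection $\pi:Z\to K$ is a \emph{Milutin map} when there is a positive linear operator $A:C(Z)\to C(K)$ with $A(f\circ\pi)=f$ for all $f\in C(K)$. In that case $C(K)\mid C(Z)$.

\begin{theo}\label{thB}
Let $Y$ be a special CHLOTS. Let $K$ be a first countable compact LOTS with a filtration whose pieces are zero-dimensional and admit monotone topological embeddings into $Y$. Then there are a closed, nowhere dense $Z\subset Y$ and a Milutin map $\pi:Z\to K$. If $K$ is zero-dimensional, then $\pi$ can be chosen to be a homeomorphism.
\end{theo}

Section 5 contains the two main results.

\begin{theo}\label{thC}
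Let $X$ and $Y$ be CHLOTS.
\begin{enumerate}
\item[(a)] If both are symmetric, then $C(X)\simeq C(Y)$ iff $X\cong Y$.
\item[(b)] If one of them is not special, then $C(X)\simeq C(Y)$ iff $X\cong Y$ or $X\cong Y^*$.
\item[(c)] If both are special, then $C(X)\simeq C(Y)$ iff $X$ and $Y$ have, up to homeomorphism, the same zero-dimensional closed subspaces.
\item[(d)] If $X$ is special, then up to order isomorphism there is exactly one symmetric CHLOTS $X^s$ with $C(X)\simeq C(X^s)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thD}
For a CHLOTS $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is special.
\item[(ii)] $C(X)\simeq C(Z)$ for some zero-dimensional closed $Z\subset X$.
\item[(iii)] $C(X)\simeq C(L)$ for some zero-dimensional compact space $L$.
\end{enumerate}
\end{theo}

Both special and nonspecial CHLOTS exist. Moreover, (iii) implies (i) for every ordered continuum. So (iii) fails for the lexicographic cube $[0,1]^{\omega_1}$ and for every Suslin continuum.

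\vspace{.3cm}

In Section 6 we turn to the Cantor spaces. For these the topology remembers the continuum, while the Banach space remembers exactly its size, in each case up to reversal.

\begin{theo}\label{thE}
Let $X$ and $Y$ be CHLOTS.
\begin{enumerate}
\item[(a)] $X'$ is homeomorphic to $Y'$ iff $X\cong Y$ or $X\cong Y^*$.
\item[(b)] $C(X')\mid C(Y')$ iff $X$ has an order preserving injection into $Y$ or into $Y^*$.
\item[(c)] $C(X')\simeq C(Y')$ iff $X$ has the same size as $Y$ or as $Y^*$.
\end{enumerate}
\end{theo}

In particular, no two Cantor spaces in a tower of \cite{AH} are homeomorphic.

\section{\textbf{LOTS and Filtrations}}

\subsection{Conventions}

Compact spaces are Hausdorff and scalars are real. The symbol $C(K)$ always denotes the Banach space (in \cite{AH} it denotes the Cantor space). We identify $C(K)^*$ with the signed Radon measures on $K$.

An \emph{order injection} is a strictly increasing map, not necessarily continuous. An \emph{embedding} is a continuous injection. It is an \emph{order embedding} when it is increasing, and \emph{monotone} when it is increasing or decreasing. An interval is \emph{proper} when it has more than one point. A \emph{gap pair} is a pair $c<d$ with $(c,d)$ empty.

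We use the following standard facts.
\begin{itemize}
\item A closed subset of a compact LOTS is a compact LOTS in the relative topology. A closed subset of an ordered continuum is zero-dimensional iff it is nowhere dense.
\item For $c<d$ in a compact LOTS $K$ there is a continuous, nondecreasing $u:K\to[0,1]$ with $u(c)=0$ and $u(d)=1$. We call $u$ a \emph{ramp} for $c<d$. If $K$ is zero-dimensional, it can be chosen two-valued.
\item An embedding of an ordered continuum into a LOTS is monotone, with image an interval. So if $X$ and $Y$ are CHLOTS and a proper interval of $X$ embeds into $Y$, then $X\cong Y$ or $X\cong Y^*$.
\item Every CHLOTS is first countable.
\end{itemize}

The points of the Cantor space $X'$ are written $x^-$, for $x\ne\min X$, and $x^+$, for $x\neq\max X$. Its gap pairs are the pairs $x^-<x^+$. It is first countable and has no isolated points. Its nonempty clopen intervals are the sets $[u^+,v^-]$ with $u<v$. They form a base and each is isomorphic to $X'$.

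\begin{lem}\label{lemdec}
\begin{enumerate}
\item[(a)] If $Z$ is a closed subset of a compact LOTS $K$, then $C(Z)\mid C(K)$.
\item[(b)] Let $K$ be a CHLOTS or the Cantor space of one. If $E\mid C(K)$ and $C(K)\mid E$, then $E\simeq C(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): There is a linear extension operator $C(Z)\to C(K)$ of norm at most one, see \cite{HL}. It is obtained by interpolating with a ramp between any two adjacent points of $Z$, and extending by constants beyond the ends of $Z$.

(b): $K$ contains a sequence of disjoint copies of itself converging monotonically to a point. So by (a) the space $G=c_0(C(K))$ satisfies $G\mid C(K)$. Thus $G\mid C(K)\mid G$ and $G\mid E\mid G$. Pe\l czy\'nski's decomposition method \cite{Pe} says that $G\mid F\mid G$ and $G\simeq c_0(G)$ imply $F\simeq G$. Apply this to $F=E$ and $F=C(K)$.
\end{proof}

\subsection{Filtrations}

\begin{lem}\label{lemint}
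\begin{enumerate}
\item[(a)] Let $(F_n)$ be a filtration of a compact LOTS without isolated points. If every piece is nowhere dense, then every $F_n$ is nowhere dense.
\item[(b)] An ordered continuum is special iff it has a filtration with nowhere dense pieces.
\item[(c)] Every filtration of a Cantor space $X'$ has a piece which contains a nonempty clopen interval.
\end{enumerate}
\end{lem}

\begin{proof}
(a): $F_0$ is nowhere dense. If $F_n$ is nowhere dense and $F_{n+1}$ is not, then the interior of $F_{n+1}$ meets a complementary interval of $F_n$. The corresponding piece has nonempty interior.

(b): The union of a filtration of an ordered continuum is dense, so one direction follows from (a). Conversely, if $N_1,N_2,\dots$ are closed, nowhere dense sets with dense union, let $F_n=F_0\cup N_1\cup\dots\cup N_n$.

(c): Otherwise, by (a), we can choose $u_n<u_{n+1}<v_{n+1}<v_n$ in $X$ so that $[u_n^+,v_n^-]$ misses $F_n$. With $u=\sup u_n$, the interval $[u^-,u^+]$ misses every $F_n$, which is impossible.
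\end{proof}

The next result is a version of Cantor's back and forth argument.

\begin{prop}\label{propBF}
Let $X$ and $Y$ be first countable ordered continua with filtrations $(F_n)$ and $(G_n)$ by nowhere dense sets. Assume that each piece of either filtration has an order embedding into every proper interval of the other continuum. Then $X\cong Y$.
\end{prop}

\begin{proof}
Consider order isomorphisms $h:A\to B$ between closed, nowhere dense subsets of $X$ and $Y$ which contain the endpoints. There is one from $F_0$ to $G_0$. We show that if $F_n\subset A$, then $h$ extends to such an isomorphism with domain $A\cup F_{n+1}$.

Let $(c,d)$ be a complementary interval of $A$. Choose an increasing sequence $(x_k)_{k\in\Z}$ in $(c,d)\setminus F_{n+1}$ with limits $c$ and $d$, and an increasing sequence $(y_k)_{k\in\Z}$ with limits $h(c)$ and $h(d)$. The set $F_{n+1}\cap[x_k,x_{k+1}]$ is a closed subset of a piece. Extend $h$ over it by an order embedding into $(y_k,y_{k+1})$. Do this for all $k$ and all $(c,d)$. The new range meets each complementary interval of $B$ in a relatively closed, nowhere dense set. Hence it is closed and nowhere dense.

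Applying this step alternately to $h$ and to $h^{-1}$, we obtain an order isomorphism between a set containing $\bigcup F_n$ and a set containing $\bigcup G_n$. These sets are dense, so the isomorphism extends to one from $X$ onto $Y$.
\end{proof}

\begin{prop}\label{propW}
Let $W$ be an infinite, first countable, zero-dimensional compact LOTS. There is a special, symmetric CHLOTS $Y$ such that $W$ order embeds into $Y$, and $Y$ has a filtration each piece of which order embeds into $W$ or $W^*$.
\end{prop}

\begin{proof}
Let $W_0$ consist of two points. Form $W_{n+1}$ by filling each gap pair $c<d$ of $W_n$ with a copy of $W$ when $n$ is even, and of $W^*$ when $n$ is odd. The endpoints of the copy are identified with $c$ and $d$. By induction, $W_n$ is order complete and each of its proper intervals contains a gap pair. So $D=\bigcup W_n$ is densely ordered, and its Dedekind completion $Y$ is an ordered continuum.

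Each point of $D\setminus W_n$ lies between the members of a gap pair of $W_n$. It follows that suprema and infima computed in $W_n$ remain such in $D$, and hence in $Y$. Thus $W_n$ is closed in $Y$, and so is each inserted copy. A proper interval of $Y$ contains two points of some $W_n$, and so contains a gap pair of $W_m$ for every $m\ge n$. Therefore $(W_n)$ is a filtration by nowhere dense sets, its pieces lie in inserted copies, and both $W$ and $W^*$ order embed into every proper interval.

To check first countability, let $y<\max Y$ and $d_n=\inf\{w\in W_n:w>y\}$. If $d_n>y$ for all $n$, then $d_n\to y$. Otherwise take the first $n$ with $d_n=y$. Then $n>0$, and $W_n\cap(y,d_{n-1})$ lies in a single inserted copy. As this copy is first countable, $y$ is the limit of a decreasing sequence. The argument from the left is the same.

An interval $[u,v]$ with $u<v$ has the filtration $\{u,v\}\cup(W_n\cap[u,v])$, whose pieces again lie in inserted copies. Proposition \ref{propBF} now gives $Y\cong[u,v]$ and also $Y\cong Y^*$.
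\end{proof}

\section{\textbf{From Operators to Embeddings}}

\subsection{Cells}

Fix a regular cardinal $\theta$ so large that $H(\theta)$ contains all of the objects under discussion. A \emph{model} is a countable elementary submodel $M$ of $H(\theta)$. Anything definable from members of $M$ is in $M$, and a countable member of $M$ is a subset of $M$. The union of an increasing sequence of models is a model.

For a compact space $L\in M$ write $y\equiv z$ when $g(y)=g(z)$ for all $g\in C(L)\cap M$. We refer to the equivalence classes simply as \emph{classes}, and we let $\rho:L\to L/M$ be the quotient map. This construction is due to Bandlow \cite{Ba}, and was applied to images of compact LOTS by Eisworth \cite{E}. The space $L/M$ is compact and metrizable. We need three further facts.
\begin{itemize}
\item The functions in $C(L)\cap M$ induce a dense subset of $C(L/M)$, by the Stone--Weierstrass Theorem.
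\item A continuous map in $M$ between closed subsets of compact spaces in $M$ preserves $\equiv$, since Tietze extensions can be chosen in $M$.
\item If $L$ is a LOTS, then the classes are closed intervals. Indeed the ramps generate the algebra $C(L)$, so by elementarity $\equiv$ is determined by the ramps in $M$.
\end{itemize}

Let $K\in M$ be a compact LOTS. A \emph{cell} of $K$ is an interval $[a,b]$ with $a<b$ which contains no point of $M$, and such that $a$ and $b$ are in the closure of $K\cap M$. Thus points of $M$ approach $a$ from the left and $b$ from the right.

\begin{lem}\label{lemcell}
Let $[a,b]$ be a cell of $K$ and let $x_0\in\{a,b\}$.
\begin{enumerate}
\item[(a)] A closed set $P\in M$ which meets $[a,b]$ contains $a$ and $b$.
\item[(b)] If $\mathcal U\in M$ is a family of open sets whose union contains $x_0$, then some member of $\mathcal U\cap M$ contains $x_0$.
\item[(c)] $[a,b]$ is a class.
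\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $c\in K\cap M$ with $c<a$. The least point of $P$ which is $\ge c$ belongs to $M$ and is $\le b$. So it lies in $[c,a)$. As $c$ can be arbitrarily close to $a$, we get $a\in P$. Similarly $b\in P$.

(b): By (a) the complement of $\bigcup\mathcal U$ misses $[a,b]$. By compactness it misses some $[c,d]\supset[a,b]$ with $c,d\in M$. By elementarity, $[c,d]$ is covered by a finite subfamily of $\mathcal U$ which belongs to $M$.

(c): Let $g\in C(K)\cap M$. Applying (a) to the sets $\{g\le r\}$ and $\{g\ge r\}$ with $r$ rational, we see that $g$ is constant on $[a,b]$. If $x<a$, there are $c,c'\in M$ with $x<c<c'<a$, and a ramp in $M$ for $c<c'$ separates $x$ from $a$. The case $x>b$ is similar.
\end{proof}

Information about cells can be assembled into a filtration.

\begin{lem}\label{lemfilt}
Let $\PP$ be a family of closed subsets of a compact LOTS $K$ which includes the singletons. Assume either that $K$ is first countable, or that $\PP$ includes all closed sets which are well-ordered or reverse well-ordered. Suppose there is a $p\in H(\theta)$ such that, for every model $M$ containing $K$, $\PP$ and $p$, each cell meets a member of $\PP\cap M$. Then $K$ has a filtration each piece of which is contained in a member of $\PP$.
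\end{lem}

\begin{proof}
Fix a map $n\mapsto(i(n),k(n))$ of $\omega$ onto $\omega\times\omega$ with $i(n)\le n$. We define $F_n$ recursively. For each complementary interval $J$ of $F_n$ we also choose a model $M_{n,J}$ and a listing $\{P^k_{n,J}:k<\omega\}$ of $\PP\cap M_{n,J}$. The model is to contain $K,\PP,p$ and the endpoints of $J$. If $n>0$, it is to include the model chosen for the complementary interval of $F_{n-1}$ which contains $J$.

Given $J$, let $I$ be the complementary interval of $F_{i(n)}$ which contains it. Define $F_{n+1}\supset F_n$ by requiring, for each $J$,
\[
F_{n+1}\cap J=P^{k(n)}_{i(n),I}\cap J .
\]
Then $F_{n+1}$ is closed and each piece lies in a member of $\PP$.

Suppose that $[u,v]$, with $u<v$, misses every $F_n$. Let $J_n=(c_n,d_n)$ be the complementary interval of $F_n$ which contains it, and let $M=\bigcup_nM_{n,J_n}$. By construction,
\begin{equation}\label{eqmiss}
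\textstyle\bigcap_nJ_n\ \text{ misses every member of }\ \PP\cap M .
\end{equation}
In particular, it contains no point of $M$.

Suppose $c_n=c$ for all large $n$. Then $c\in M$ and $(c,u]\subset\bigcap J_n$. If $K$ is first countable, then $M$ includes a coinitial subset of $(c,\max K]$. In any case $M$ has as a member a closed, reverse well-ordered set whose trace on $(c,\max K]$ is coinitial. So under either assumption we contradict (\ref{eqmiss}). Likewise $(d_n)$ is not eventually constant.

It follows that $\bigcap J_n=[\sup c_n,\inf d_n]$ is a cell, and now (\ref{eqmiss}) contradicts the hypothesis.
\end{proof}

\begin{lem}\label{lemmono}
Let $[a,b]$ be a cell of $K$, let $L\in M$ be a compact LOTS, and let $\phi\in M$ be an embedding into $L$ of a closed set $P$ which contains $a$. Then $\phi$ is monotone on some closed $P'\in M$ with $a\in P'\subset P$.
\end{lem}

\begin{proof}
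By Lemma \ref{lemcell}(a), $b\in P$. Reversing $L$ if necessary, assume $\phi(a)<\phi(b)$. Choose $c<a$ in $M$ so that $\phi<\phi(b)$ on $P\cap[c,a]$.

Let $x\in P\cap[c,a)$. We have $\phi(a)\equiv\phi(b)$, and classes are intervals. So $\phi(x)\ge\phi(a)$ would imply $\phi(x)\equiv\phi(a)$. Applying $\phi^{-1}$ we would get $x\equiv a$, contrary to Lemma \ref{lemcell}(c). Thus $\phi(x)<\phi(a)$. Hence $a$ belongs to
\[
P'=\{x\in P: x\ge c\ \text{ and }\ \phi(z)\le\phi(x)\text{ for all }z\in P\cap[c,x]\}.
\]
This set is closed, it is in $M$, and $\phi$ is increasing on it.
\end{proof}

\subsection{Measures at the Ends of a Cell}

In this subsection $M$ is a model, $[a,b]$ is a cell of $K$, and $L\in M$ is a compact space.

\begin{lem}\label{lemA}
Let $P\subset K$ be a closed set containing $a$ and $b$. Let $x\mapsto\nu_x$ be a weak$^*$ continuous map from $P$ to $C(L)^*$ which belongs to $M$, and let $x_0\in\{a,b\}$.
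\begin{enumerate}
\item[(a)] The restriction of $\nu_{x_0}$ to any class is a multiple of a point mass.
\item[(b)] If $\nu_{x_0}(\{y\})\ne0$, then $M$ contains a closed set $P'\subset P$ with $a,b\in P'$ and a continuous map $\phi:P'\to L$ with $\phi(x_0)=y$, such that $\nu_x=\nu_{x'}$ implies $\phi(x)=\phi(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $\lambda_x=\nu_x\otimes\nu_x$, a Radon measure on $L^2$. The $\nu_x$ are uniformly bounded, and the functions $g_1(y)g_2(z)$ span a dense subspace of $C(L^2)$. So $x\mapsto\lambda_x$ is weak$^*$ continuous. Let $\Delta$ be the diagonal, and let $\mathcal G$ be the set of $g\in C(L^2)$ with $\|g\|\le1$ which vanish on $\Delta$. Then
\[
|\lambda_{x_0}|(L^2\setminus\Delta)=\sup\{\lambda_{x_0}(g):g\in\mathcal G\}.
\]
Let $r$ be a rational below this number. Apply Lemma \ref{lemcell}(b) to the open sets $(K\setminus P)\cup\{x\in P:\lambda_x(g)>r\}$ for $g\in\mathcal G$. With elementarity, this yields $g\in\mathcal G\cap M$ such that $\lambda_{x_0}(g)>r$.

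Let $\Phi$ be a class. By elementarity, $g$ is a uniform limit of finite sums of products $g_1(y)g_2(z)$ with $g_1,g_2\in M$. So $g$ is constant on $\Phi^2$, and the constant is $0$. Hence $|\lambda_{x_0}|(L^2\setminus(\Delta\cup\Phi^2))>r$. As $r$ was arbitrary,
\[
|\lambda_{x_0}|(\Phi^2\setminus\Delta)=0.
\]
So $\Phi$ cannot contain two disjoint compact sets of nonzero $\nu_{x_0}$ measure. This means that the support of the restriction has at most one point.

(b): Let $\Phi$ be the class of $y$. By (a), $\nu_{x_0}$ restricts on $\Phi$ to $\alpha\delta_y$ with $\alpha\neq0$. Since $L/M$ is metrizable, $\alpha^{-1}1_\Phi$ is the pointwise limit of a bounded sequence from $C(L)\cap M$. By dominated convergence, some $h\in C(L)\cap M$ satisfies $\|h\nu_{x_0}-\delta_y\|\le1/2$. The set
\[
\{(x,z)\in P\times L:\ \|h\nu_x-\delta_z\|\le1/2\}
\]
belongs to $M$. It is closed because the norm is weak$^*$ lower semicontinuous. Distinct point masses are at distance $2$, so it is the graph of a function $\phi$, and $\phi(x)$ depends only on $\nu_x$. As the graph is compact, $\phi$ is continuous with a closed domain $P'$. Since $x_0\in P'$, Lemma \ref{lemcell}(a) gives $a,b\in P'$.
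\end{proof}

\begin{lem}\label{lemB}
Assume that $M$ contains a compact LOTS $H$ and a bounded linear surjection $Q:C(H)\to C(L)$. If $x\mapsto\nu_x$ is a weak$^*$ continuous map from $K$ to $C(L)^*$ which belongs to $M$, then $\sigma=\nu_b-\nu_a$ is concentrated on a countable set.
\end{lem}

\begin{proof}
By Lemma \ref{lemA}(a) it suffices to show that $\sigma$ is concentrated on countably many classes.

\textbf{Case 1:} $L$ is a LOTS. For $g\in C(L)\cap M$ the function $x\mapsto\nu_x(g)$ is in $M$, so $\sigma(g)=0$. Thus the image measure $\rho_*\sigma$ is zero. In particular, $\sigma(\Phi)=0$ for each class $\Phi$.

Subtract from $\sigma$ its restrictions to the countably many classes of positive $|\sigma|$ measure, and call the result $\tau$. Then $\rho_*\tau=0$ and every class is $|\tau|$-null. A closed interval $J$ differs from $\rho^{-1}(\rho(J))$ only within the classes of its endpoints. So $\tau(J)=\rho_*\tau(\rho(J))=0$. Every continuous function on $L$ is a uniform limit of linear combinations of indicators of closed intervals. Hence $\tau=0$.

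\textbf{Case 2:} $L$ is arbitrary. Since $Q^*$ is an isomorphic embedding, so is
\[
L_1(\rho_*|\sigma|)\longrightarrow C(H)^*,\qquad f\mapsto Q^*((f\circ\rho)\sigma).
\]
For $h\in C(L)\cap M$, Case 1 applies to $H$ and the map $x\mapsto Q^*(h\nu_x)$. It shows that $Q^*(h\sigma)$ lies in $\ell_1(H)$, the closed subspace of measures concentrated on countable sets. These $h$ induce a dense subset of $L_1(\rho_*|\sigma|)$, which therefore embeds into $\ell_1(H)$. Since $L_1[0,1]$ fails the Schur property, it does not embed into $\ell_1(H)$. So the measure $\rho_*|\sigma|$ on the metrizable space $L/M$ has no nonatomic part, and is concentrated on a countable set.
\end{proof}

\subsection{The Filtration Theorem}

The following includes Theorem \ref{thA}.

\begin{theo}\label{thS}
Let $K$ be a compact LOTS. Let $L$ be a compact space such that $C(L)$ is a continuous linear image of $C(H)$ for some compact LOTS $H$. If $C(K)\mid C(L)$, then $K$ has a filtration each piece of which embeds into $L$, or is well-ordered, or is reverse well-ordered.

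If $K$ is first countable, then the filtration can be chosen with all pieces embedding into $L$. If $L$ is a LOTS, then the embeddings can be chosen monotone.
\end{theo}

\begin{proof}
Choose operators $T:C(K)\to C(L)$ and $S:C(L)\to C(K)$ with $ST$ the identity, and a surjective operator $Q:C(H)\to C(L)$. Put $\nu_x=S^*\delta_x$ and $\mu_y=T^*\delta_y$. These depend weak$^*$ continuously on $x\in K$ and $y\in L$, and $T^*\nu_x=\delta_x$.

Let $M$ be a model containing these spaces and operators, and let $[a,b]$ be a cell of $K$. By Lemma \ref{lemB} we have a norm convergent expansion
\[
\delta_b-\delta_a=T^*(\nu_b-\nu_a)=\sum_{y\in L}(\nu_b-\nu_a)(\{y\})\,\mu_y .
\]
Evaluate both sides on $\{a\}$. We find $y\in L$ and $x_0\in\{a,b\}$ with
\[
\nu_{x_0}(\{y\})\neq0\qquad\text{and}\qquad\mu_y(\{a\})\ne0 .
\]
Lemma \ref{lemA}(b) gives a continuous map $\phi:P_1\to L$ in $M$ with $\phi(x_0)=y$. Apply the same lemma to the map $x\mapsto\mu_{\phi(x)}$ from $P_1$ to $C(K)^*$ and to the atom $a$. We obtain a closed set $P_2\subset P_1$ containing $a$ and $b$, and a continuous map $\chi:P_2\to K$ in $M$, such that $\chi(x_0)=a$ and
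\begin{equation}\label{eqinj}
\phi(x)=\phi(x')\quad\Longrightarrow\quad\chi(x)=\chi(x').
\end{equation}

Since $\chi$ preserves $\equiv$, both $\chi(a)$ and $\chi(b)$ lie in $[a,b]$. So the closed set $\{x\in P_2:\chi(x)\le x\}$ contains $b$. By Lemma \ref{lemcell}(a) it contains $a$, whence $\chi(a)=a$. Thus
\[
P=\{x\in P_2:\chi(x)=x\}
\]
is a closed set in $M$ which contains $a$. By (\ref{eqinj}), $\phi$ is an embedding on $P$. If $L$ is a LOTS, Lemma \ref{lemmono} lets us shrink $P$ so that $\phi$ is monotone.

Now apply Lemma \ref{lemfilt} to the family of closed sets which embed into $L$, monotonically if $L$ is a LOTS. When $K$ is not first countable, add to this family the closed sets which are well-ordered or reverse well-ordered.
\end{proof}

\begin{cor}\label{corrigid}
Let $K$ be an ordered continuum which is not special, and let $L$ be compact. Assume either that $C(K)\simeq C(L)$, or that $L$ is a LOTS and $C(K)\mid C(L)$. Then a proper interval of $K$ embeds into $L$. In particular, $L$ is not zero-dimensional.
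\end{cor}

\begin{proof}
Theorem \ref{thS} applies with $H=K$ or $H=L$. By Lemma \ref{lemint}(b) some piece contains a proper interval. That piece is neither well-ordered nor reverse well-ordered, so it embeds into $L$.
\end{proof}

\section{\textbf{A Tree Construction for Milutin Maps}}

This section proves Theorem \ref{thB}. Averaging by means of successive partitions of unity goes back to Ditor's proof of Milutin's lemma \cite{D}. Here we must arrange that the resulting space fits inside $Y$. The map $\pi$ will usually not preserve order. For averaging operators of order preserving maps see Kalenda and Kubi\'s \cite{KK}.

Let $(F_n)$ be the given filtration of $K$, and let $(G_n)$ be a filtration of $Y$ by nowhere dense sets. We say that a sequence of sets \emph{converges} to a point when each neighborhood of the point contains all but finitely many of them.

\vspace{.25cm}
\textbf{Step 1} (Cutting up an interval): Let $(c,d)$ be a nonempty open interval of $K$. Choose a nondecreasing sequence $(d_j)$ cofinal in $[c,d)$ and a nonincreasing sequence $(c_j)$ coinitial in $(c,d]$. Let $u_j$ be a ramp for $d_j<d$ and $v_j$ a ramp for $c<c_j$, both two-valued if $K$ is zero-dimensional. The sum
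\[
w=\sum_j(u_j+v_j-1)
\]
is locally finite on $(c,d)$. It defines a continuous, nondecreasing map from $[c,d]$ to $[-\infty,\infty]$ which is infinite exactly at $c$ and $d$.

For $k\in\Z$ let $p_k=\max(0,1-|w-k|)$ on $(c,d)$, and let $B_k$ be the closure of $\{p_k>0\}$. The $p_k$ form a partition of unity on $(c,d)$. The nonempty $B_k$ are closed intervals in $(c,d)$ which form a locally finite cover of it. They converge to $c$ as $k\to-\infty$ and to $d$ as $k\to\infty$. If $K$ is zero-dimensional, then $B_k=w^{-1}(k)$, so they are disjoint.

\vspace{.25cm}
\textbf{Step 2} (The tree): We build a tree of height at most $\omega$, writing $|t|$ for the level of a vertex $t$. Each vertex carries a nonempty closed interval $B_t\subset K$ and a proper closed interval $I_t\subset Y$. At the root these are $K$ and $Y$. When $|t|=n>0$, the interval $B_t$ will miss $F_n$ and $I_t$ will miss $G_n$.

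Given $t$ at level $n$, let
\[
P_t=(F_{n+1}\cap B_t)\cup\{\min B_t,\max B_t\}.
\]
This is a closed subset of a piece, perhaps with an isolated point added at either end. As $Y$ is homogeneous, there is a monotone embedding $e_t:P_t\to I_t$. Its image is zero-dimensional and so is nowhere dense.

Apply Step 1 to each complementary interval $(c,d)$ of $P_t$ in $B_t$. The open interval between $e_t(c)$ and $e_t(d)$ misses $e_t(P_t)$. Choose in it a strictly monotone sequence, indexed by $\Z$, which runs from $e_t(c)$ to $e_t(d)$. Strictly between its terms of index $k$ and $k+1$, choose a proper closed interval $I_k$ which misses $G_{n+1}$. For each $k$ with $B_k\neq\emptyset$, give $t$ a successor $s$ with $B_s=B_k$, $I_s=I_k$ and $p_s=p_k$.

The intervals $I_s$, for the successors $s$ of $t$, are disjoint from each other and from $e_t(P_t)$. We need two more properties.
\begin{enumerate}
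\item[(1)] Every sequence of distinct successors of $t$ has a subsequence along which $B_s$ converges to some $x\in P_t$ and $I_s$ converges to $e_t(x)$.
\item[(2)] Along an infinite branch, the $B_t$ decrease to a single point, and so do the $I_t$.
\end{enumerate}
Property (1) is clear if infinitely many terms come from one complementary interval. Otherwise we may assume that they come from a strictly monotone sequence of complementary intervals. The endpoints of these converge to a single $x\in P_t$, and their images under $e_t$ converge to $e_t(x)$. The intervals lying between the endpoints have the same limits. For (2), the intersections are nonempty closed intervals which miss all $F_n$, respectively all $G_n$.

\vspace{.25cm}
\textbf{Step 3} (The map): Define subsets of the topological product $K\times Y$ by
\[
R_t^0=B_t\times I_t,\qquad R_t^{m+1}=\gr(e_t)\cup\bigcup_sR_s^m,
\]
where $s$ runs over the successors of $t$. They decrease with $m$. By induction, using (1) and first countability, they are closed. Let $R$ be their intersection when $t$ is the root. By (2), $R$ consists of the graphs of all the $e_t$ together with one point for each infinite branch.

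By the disjointness noted in Step 2, the projection of $R$ to $Y$ is injective. Let $Z$ be its image. The compact set $R$ then defines a continuous map $\pi:Z\to K$ with $\pi(e_t(x))=x$ for $x\in P_t$. It is surjective, because each point of $B_t$ lies in $P_t$ or in $B_s$ for a successor $s$. If $K$ is zero-dimensional, these sets partition $B_t$, and so $\pi$ is a homeomorphism.

Suppose that $Z$ contains a proper interval $J$ of $Y$. If $J\subset I_t$, then $J\subset e_t(P_t)\cup\bigcup_sI_s$. Each $I_s$ is clopen in this union, and $e_t(P_t)$ is nowhere dense. So the connected set $J$ lies in one $I_s$. Continuing, we contradict (2). Thus $Z$ is nowhere dense.

\vspace{.25cm}
\textbf{Step 4} (The operator): Let $y_t=e_t(\min B_t)\in Z\cap I_t$. For $g\in C(Z)$ define functions $A_t^mg$ on $B_t$. Let $A_t^0g$ be the constant $g(y_t)$, and let
\[
A_t^{m+1}g(x)=
\begin{cases}
g(e_t(x))& \text{for } x\in P_t,\\
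\sum_s p_s(x)\,A_s^mg(x)&\text{for } x\in B_t\setminus P_t,
\end{cases}
\]
where the sum is over the finitely many successors with $x\in B_s$. All values of $A_t^mg$ lie in the convex hull of $g(Z\cap I_t)$.

By induction on $m$, these functions are continuous. Off $P_t$ this follows from local finiteness. Suppose that $x_j\to x\in P_t$ and $x_j\in B_{s_j}$ for successors $s_j$. No successor occurs infinitely often, since $B_s$ is closed and misses $x$. So (1) implies that $I_{s_j}$ converges to $e_t(x)$. Together with the continuity of $g\circ e_t$, this gives continuity at $x$.

Write $A^m$ for $A^m_t$ when $t$ is the root. It is a positive linear operator from $C(Z)$ to $C(K)$ which fixes the constants. Unwinding the definition, $A^mg(x)$ is a finite convex combination of two kinds of terms:
\begin{itemize}
\item $g(e_t(x))$, where $|t|<m$ and $x\in P_t$;
\item $g(y_t)$, where $|t|=m$ and $x\in B_t$.
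\end{itemize}
We pass to $A^{m+j}g(x)$ by replacing each term of the second kind by $A_t^jg(x)$. Hence, for $g\in C(Z)$ and $f\in C(K)$,
\begin{equation}\label{eqosc}
\begin{split}
\|A^{m+j}g-A^mg\|&\le\sup_{|t|=m}\osc(g,Z\cap I_t),\\
\|A^m(f\circ\pi)-f\|&\le\sup_{|t|=m}\osc(f,B_t),
\end{split}
\end{equation}
where an empty supremum is $0$.

Fix $\epsilon>0$. The vertices at which either oscillation is at least $\epsilon$ form a subtree. It is finitely branching by (1) and has no infinite branch by (2). By K\"onig's Lemma it is finite. So the right sides of (\ref{eqosc}) tend to $0$. Therefore $Ag=\lim_mA^mg$ defines a positive linear operator with $A(f\circ\pi)=f$. This proves Theorem \ref{thB}. \qed

\section{\textbf{The Function Space of a CHLOTS}}

\subsection{Milutin's Theorem}

\begin{proof}[Proof of Theorem \ref{thD}]
(i)$\Rightarrow$(ii): Take a filtration of $X$ with nowhere dense pieces and apply Theorem \ref{thB} with $K=Y=X$. We get a zero-dimensional closed $Z\subset X$ with $C(X)\mid C(Z)$. By Lemma \ref{lemdec}, $C(X)\simeq C(Z)$.

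(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) follows from Corollary \ref{corrigid}.
\end{proof}

Without homogeneity we still obtain a characterization.

\begin{theo}\label{thmil}
For a first countable ordered continuum $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is special.
\item[(ii)] There is a Milutin map from a zero-dimensional compact LOTS onto $K$.
\item[(iii)] $C(K)\mid C(Z)$ for some zero-dimensional compact LOTS $Z$.
\end{enumerate}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii): Let $(F_n)$ be a filtration of $K$ by nowhere dense sets, and form the order sum
\begin{equation}\label{eqW}
W=F_0+F_1+F_2+\dots+\{\infty\}.
\end{equation}
This is an infinite, first countable, zero-dimensional compact LOTS. Let $Y$ be given by Proposition \ref{propW}. Each piece of $(F_n)$ order embeds into $W$ and so into $Y$. Now apply Theorem \ref{thB}.

(ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from Corollary \ref{corrigid}.
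\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{thC}]
In (a) and (b) only the forward implications need proof.

(a): Assume $C(X)\simeq C(Y)$. By Theorem \ref{thA}, each of $X$ and $Y$ has a filtration whose pieces embed monotonically into the other. By symmetry and homogeneity, the pieces order embed into every proper interval of the other. If some piece contains a proper interval, then $X\cong Y$ at once. If not, Lemma \ref{lemint}(a) and Proposition \ref{propBF} give $X\cong Y$.

(b): Say $X$ is not special. By Corollary \ref{corrigid}, a proper interval of $X$ embeds into $Y$. So $X\cong Y$ or $X\cong Y^*$.

(c): Assume $C(X)\simeq C(Y)$, and let $K\subset X$ be nonempty, closed and zero-dimensional. Then $C(K)\mid C(Y)$ by Lemma \ref{lemdec}(a). Theorem \ref{thA} provides a filtration of $K$ to which Theorem \ref{thB} applies. So $K$ embeds into $Y$. The same holds with $X$ and $Y$ interchanged.

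Conversely, assume that $X$ and $Y$ have the same zero-dimensional closed subspaces. By Theorem \ref{thD}, $C(X)\simeq C(Z)$ for one such subspace $Z$. As $Z$ embeds into $Y$, we have $C(X)\mid C(Y)$. Likewise $C(Y)\mid C(X)$, and Lemma \ref{lemdec}(b) applies.

(d): Let $(F_n)$ be a filtration of $X$ by nowhere dense sets. Define $W$ by (\ref{eqW}), and let $X^s$ be the CHLOTS given by Proposition \ref{propW}. As in the proof of Theorem \ref{thmil}, a closed subset of $X^s$ has a Milutin map onto $X$. So $C(X)\mid C(X^s)$.

On the other hand, $W$ order embeds into $X$: place copies of the $F_n$ in an increasing sequence of disjoint closed intervals, and send $\infty$ to their limit. So $X^s$ has a filtration whose pieces are zero-dimensional and embed monotonically into $X$. Theorem \ref{thB} gives $C(X^s)\mid C(X)$. Hence $C(X)\simeq C(X^s)$ by Lemma \ref{lemdec}(b). Uniqueness follows from (a).
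\end{proof}

\subsection{Examples}

An ordinal is \emph{tail-like} when it has the form $\omega^\gamma$.

\begin{ex} Special CHLOTS. \end{ex}

Let $X$ be a CHLOTS and $\alpha$ a countably infinite, tail-like ordinal. The lexicographic power $X^\alpha$ is a CHLOTS, see \cite[Section 4.1]{AH}. For $0<\beta<\alpha$, consider the points whose coordinates from $\beta$ on all equal $\min X$ or all equal $\max X$. They form a closed, nowhere dense set, and the union of these sets is dense. So $X^\alpha$ is special. In particular, Milutin's theorem extends to $[0,1]^\omega$.

The continua of Hart and van Mill are completions of lexicographic products of length $\omega$, and they are special for the same reason. Some of them are not symmetric, see \cite{HvM} or \cite[Section 9.3]{AH}. Such an $X$ is not homeomorphic to $X^s$. So symmetry cannot be omitted from Theorem \ref{thC}(a), even if we allow $X\cong Y^*$ in the conclusion.

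\begin{ex} Two classical continua which are not special. \end{ex}

Let $N_n$ be closed, nowhere dense subsets of the lexicographic cube $[0,1]^{\omega_1}$. Choose sequences $p_n$ of countable length, each extending the last, such that no point of $N_n$ extends $p_n$. The points which extend every $p_n$ form a proper interval missing $\bigcup N_n$. So this cube is not special.

A \emph{Suslin continuum} is a nonseparable ordered continuum with no uncountable disjoint family of proper intervals. Each closed, nowhere dense subset is separable, since it lies in the closure of the countable set of endpoints of the components of its complement. So no meager subset is dense.

By Corollary \ref{corrigid}, for either kind of continuum $K$, every compact $L$ with $C(L)\simeq C(K)$ contains a copy of a proper interval of $K$.

\begin{ex} A CHLOTS which is not special. \end{ex}

We combine the use of a stationary, co-stationary set, as in Todor\v{c}evi\'c \cite{T}, with the following result from \cite[Section 6.2]{AH}. Let $T$ be a set of sequences of rationals, of countable ordinal lengths, such that:
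\begin{itemize}
\item $T$ contains all sequences of length at most one;
\item a concatenation $p+q$ is in $T$ iff both $p$ and $q$ are in $T$;
\item no member of $\Q^{\omega_1}$ has all of its proper initial segments in $T$.
\end{itemize}
Then the completion $X$ of the lexicographically ordered set of branches of $T$, with endpoints attached, is a CHLOTS.

Fix a stationary, co-stationary $E\subset\omega_1$. For a limit ordinal $\delta$, let $\tau(\delta)$ be the least order type of a nonempty final segment of $\delta$. Thus $\tau(\delta)=\delta$ on the closed unbounded set of infinite, tail-like ordinals. Put $p\in T$ when, for every limit ordinal $\delta$ not exceeding the length of $p$,
\[
\tau(\delta)\in E\quad\text{or}\quad p\ \text{is injective on}\ [\beta,\delta)\ \text{for some}\ \beta<\delta .
\]
This condition depends only on final segments of $\delta$, so the first two requirements hold. Suppose that $x\in\Q^{\omega_1}$ violates the third. For stationarily many $\delta$, it is injective on some $[\beta_\delta,\delta)$. By Fodor's Lemma it is injective on some $[\beta,\omega_1)$, which is absurd. So $X$ is a CHLOTS.

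The branches through a vertex $p\in T$ span a proper closed interval $X_p$ of $X$. Every proper subinterval of $X_p$ contains $X_q$ for some extension $q$ of $p$. By appending injective sequences we can make $q$ as long as we like.

Now let $N_n\subset X$ be closed and nowhere dense. Choose a model $M$ containing $T$, $X$ and the sequence $(N_n)$, with $\delta=M\cap\omega_1\in E$. Choose $p_n\in T\cap M$, each extending the last, with lengths cofinal in $\delta$ and with $X_{p_n}\cap N_n=\emptyset$. As $\tau(\delta)=\delta\in E$, the union $p$ of the $p_n$ is in $T$. The proper interval $X_p$ misses every $N_n$. So $X$ is not special.

\section{\textbf{Cantor Spaces and Towers}}

For the double arrow it is known that a homeomorphism is monotone on some clopen interval, see \cite{HG}. Lemma \ref{lemmono} will supply this for every Cantor space. We also use a device from \cite[Section 3.2]{AH} which makes injections continuous.

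\begin{lem}\label{lemcont}
If a Cantor space $X'$ has an order injection $g$ into a compact LOTS $L$, then it has an order embedding into $L$.
\end{lem}

\begin{proof}
Put $G(x^-)=\sup\{g(p):p<x^-\}$ and $G(x^+)=\inf\{g(p):p>x^+\}$. Then $G(x^-)\le g(x^-)<g(x^+)\le G(x^+)$. If $x<z$, then $G(x^+)<G(z^-)$, since infinitely many points lie between $x^+$ and $z^-$. So $G$ is strictly increasing. The same inequalities show that $G(x^-)=\sup\{G(p):p<x^-\}$, and similarly at $x^+$. So $G$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
(a): Let $h:X'\to Y'$ be a homeomorphism. By Lemmas \ref{lemmono} and \ref{lemfilt}, $X'$ has a filtration such that $h$ is monotone on each piece. By Lemma \ref{lemint}(c), $h$ is monotone on a nonempty clopen interval $I$. The open set $h(I)$ contains a nonempty clopen interval $J$. Its preimage is clopen and, by monotonicity, is an interval in $I$. Hence $X'$ is isomorphic to $Y'$ or to its reverse. Collapsing the gap pairs, we get $X\cong Y$ or $X\cong Y^*$. The converse is clear.

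(b): Assume $C(X')\mid C(Y')$. By Theorem \ref{thA} and Lemma \ref{lemint}(c), a nonempty clopen interval of $X'$ embeds monotonically into $Y'$. So there is a monotone embedding $h:X'\to Y'$. Follow $x\mapsto h(x^-)$ by the projection of $Y'$ onto $Y$. For $x<z$ there are infinitely many points between $h(x^-)$ and $h(z^-)$, so the composite is strictly monotone. Its domain $X\setminus\{\min X\}$ contains a copy of $X$. Thus $X$ order injects into $Y$ or into $Y^*$.

Conversely, since $(Y^*)'$ is homeomorphic to $Y'$, we may assume that $g:X\to Y$ is an order injection. Then $x^\pm\mapsto g(x)^\pm$ is an order injection of $X'$ into $Y'$. Lemmas \ref{lemcont} and \ref{lemdec}(a) give $C(X')\mid C(Y')$.

(c): If the sizes agree up to reversal, use (b) and Lemma \ref{lemdec}(b). Conversely, assume $C(X')\simeq C(Y')$. By (b), after reversing $Y$ if necessary, $X$ injects into $Y$ and $Y$ injects into $X$ or $X^*$. In the second case $X$ injects into $X^*$, and so $X^*$ injects into $X$. In both cases, then, $Y$ injects into $X$.
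\end{proof}

We finish with the towers of \cite[Sections 4 and 7]{AH}. The tower over a CHLOTS $F$ begins with the powers $F^\alpha$, for $\alpha$ countable and tail-like, and continues to a family indexed by $\omega_1\times\omega_1$. We need only two facts from \cite[Sections 4.2 and 7]{AH}.
\begin{itemize}
\item If $X$ precedes $Y$ in the tower, then $X'$ order injects into $Y$.
\item For no CHLOTS $X$ does $X'$ order inject into $X$ or into $X^*$.
\end{itemize}

\begin{cor}
If $X$ precedes $Y$ in the tower over a CHLOTS, then neither $C(Y)\mid C(X)$ nor $C(Y')\mid C(X')$ holds. So the members of the tower have pairwise nonisomorphic function spaces, and so do their Cantor spaces. In particular, no two of these Cantor spaces are homeomorphic.
\end{cor}

\begin{proof}
By Lemmas \ref{lemcont} and \ref{lemdec}(a), $C(X')\mid C(Y)$. So $C(Y)\mid C(X)$ would imply $C(X')\mid C(X)$. By Theorem \ref{thA} and Lemma \ref{lemint}(c), $X'$ would then embed monotonically into $X$, which is impossible.

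If $C(Y')\mid C(X')$, then $Y$ order injects into $X$ or $X^*$ by Theorem \ref{thE}(b). Hence so does $X'$, which is again impossible.
\end{proof}

\end{document}
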